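# Exact Winding Statistics of Directed Polymer Melts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed polymers, such as the vortex lines of a Type II superconductor, wind collectively around a repulsive rod. Nelson and Stern argued from the boson mapping that the net winding number within a distance $R$ of a rod of radius $a$ has variance $(TL/2\pi g)\,n_s\ln(R/a)$, where $L$ is the sample thickness, $g$ the line tension and $n_s$ a superfluid density. Here we derive rigorously the full limiting distribution for lines with free ends. In a clean melt with smooth short-range repulsion of any strength, the winding number becomes Gaussian as $R\to\infty$, with variance $(TL/2\pi g)\,n\ln(R/a)$, where $n$ is the *total* density. This holds for every thickness and in every phase, liquid or crystalline, away from jumps in the density. No decay of correlations is assumed. We also find the joint distribution for several rods, and show that the leading response to a current through the rod is exactly linear over a finite range of currents. With columnar defects the variance grows at least logarithmically in every phase, with an explicit coefficient. For weakly interacting lines we prove both the Gaussian law and the Nelson–Stern formula for almost every arrangement of the columns.

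## I. INTRODUCTION

Edwards, and independently Prager and Frisch, showed in 1967 how to count the turns that a fluctuating chain makes around an obstacle [1]. The problem of one chain is by now well developed. Winding distributions have been found for a variety of obstacles [2], and for a directed polymer on a cylinder in a random medium [3].

Much less is known about many interacting chains. Pollock and Ceperley expressed the superfluid density $n_s$ of bosons through the winding of their world lines around a periodic box [4]. Nelson and Stern [5] carried this idea over to a melt of directed lines surrounding a rod, and obtained

$$
\langle W^2\rangle=\frac{TL}{2\pi g}\,n_s\ln(R/a),\qquad R\gg a. \tag{1.1}
$$

They also showed that, when the lines are vortices, a current $I$ along the rod adds $-(I\phi_0/c)W$ to the free energy, where $\phi_0$ is the flux quantum. The variance thus gives the linear response to the current, and the rest of the distribution gives the nonlinear response.

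Equation (1.1) concerns only the second moment, and it leaves $n_s$ to be calculated. Its derivation neglects the disturbance caused by the rod, and assumes that the transverse response function has a long-wavelength limit. It also uses the response theory of bosons, whose world lines are periodic along the rod, whereas vortices have free ends. Täuber and Nelson studied free ends within the Gaussian approximation [6], and Benetatos and Marchetti calculated perturbative corrections to the tilt modulus [7]. The response of a clean melt to a *uniform* tilt is fixed by affine invariance [6,8]. The rod, however, couples to a nonuniform tilt, which shears the melt. Rigorous results on the winding of many paths are available for noninteracting loop ensembles [9] and for the symmetric exclusion process [10]. We know of none for a strongly interacting melt.

In this paper we work directly with free ends and an impenetrable rod. For a clean melt we prove that $W$ is asymptotically Gaussian, with the total density in place of $n_s$; see Eqs. (4.2)–(4.4). The coefficient is therefore the same in a liquid and in a crystal of equal density, even where the corresponding bosons are not superfluid. The Gaussian form extends to windings of order $\ln R$, which are the ones produced by a finite current; see Eq. (4.11). Throughout, $R\to\infty$ at an arbitrary fixed thickness. We do not treat the opposite order of limits.

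The method is to tilt each line about its midpoint, by an amount that depends on its position. The resulting integration by parts is of the kind used by Mermin for classical systems [11]. Lambert, Ledoux and Webb have combined such identities with Stein's method for log gases [12]. The difficulty here is a stress term whose naive size, $\ln R$, exceeds that of $W$ itself. We show that this term is a singular integral of a translation invariant field. It is therefore bounded, however slowly the correlations decay.

In section II we define the model and collect some consequences of repulsion. Section III relates the winding number to local tilts. The statistics of a clean melt are derived in section IV, and columnar defects are treated in section V.

## II. DIRECTED POLYMER MELTS WITH FREE ENDS

### A. Partition Function and Winding Number

We write a line crossing the slab $-L/2\le\tau\le L/2$ as $\mathbf r(\tau)=\mathbf x+\mathbf u(\tau)$, with $\mathbf u(0)=0$, and set $\mathbf u_\pm=\mathbf u(\pm L/2)$. The elastic weight is $\exp[-(g/2T)\int\dot{\mathbf r}^2d\tau]$, with $k_B=1$. It makes the two halves of $\mathbf u$ independent Brownian motions, with variance $D|\tau|$ per component, where $D=T/g$. Call this distribution $P(d\mathbf u)$, and let $\omega=(\mathbf x,\mathbf u)$ and $d\omega=d^2x\,P(d\mathbf u)$.

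The midpoints $\mathbf x$ range over a square box of side $M\ge 8R$ centered on the rod. At fugacity $z$ the partition function is

$$
\mathcal Z=\sum_{N\ge0}\frac{z^N}{N!}\int'\prod_{j=1}^N d\omega_j\;e^{-E-E_U}, \tag{2.1}
$$

$$
E=\sum_{i<j}E_{ij},\qquad E_{ij}=\frac1T\int V(\mathbf r_i-\mathbf r_j)\,d\tau,\qquad E_U=\frac1T\sum_j\int U(\mathbf r_j)\,d\tau .
$$

The prime excludes lines that touch the disk $|\mathbf r|\le a$.

We assume that $V\ge0$ is even and twice continuously differentiable, and that $V$ and these derivatives decay faster than any power. An example is the London interaction with a core cutoff, $V\propto K_0(\sqrt{r^2+\xi^2}/\lambda)$. The potential $U$ of the columnar defects is bounded, with bounded continuous first and second derivatives. Adding a constant to $U$ only rescales $z$, so we take $U\ge0$.

For the clean melt, $U=0$, we make the box periodic in the two transverse directions. The rod, the potential $V$, and the functions $\mathbf A_R$, $K$ and $h$ defined below are then summed over periodic images, and $\mathbf x_i-\mathbf x_j$ denotes the shortest separation. In section V there are no images.

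Let $w(\omega)$ be the net change of the polar angle $\theta$ along a line, divided by $2\pi$. We put $w=0$ for a line touching the rod. The total winding number within a distance $R$ is

$$
W=\sum_{|\mathbf x_j|\le R}w(\omega_j),\qquad w=\int\mathbf A(\mathbf r)\cdot d\mathbf r,\qquad \mathbf A=\frac{\nabla\theta}{2\pi}=\frac{\hat{\boldsymbol\tau}\times\mathbf r}{2\pi r^2}. \tag{2.2}
$$

There is no wall at radius $R$. Reflection of $\tau$ gives $\langle W\rangle=0$. A current multiplies the weight in (2.1) by $e^{sW}$, where $s=I\phi_0/cT$, and we denote the corresponding averages by $\langle\cdot\rangle_s$. Averages in the clean periodic melt with the rod removed are denoted by $\langle\cdot\rangle_{\rm b}$, for bulk. This last ensemble is exactly translation invariant in every phase.

In the derivations we set $a=1$ and take $R\ge3$. Constants $C$ and exponents $m$ may change from line to line. They may depend on $z,L,T,g,V$ and the bounds on $U$, but never on $R$ or $M$. All limits $R\to\infty$ are uniform in $M$ unless stated otherwise.

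### B. Comparison with an Ideal Gas

Write $[y]=1+|y|$, and measure the size of a line by

$$
\|\omega\|=1+\max_\tau|\mathbf u(\tau)|+|w(\omega)| .
$$

Under $P$ this has Gaussian tails, uniformly in $\mathbf x$. Indeed, since $\nabla\cdot\mathbf A=0$, the winding of each half of a line is an Itô integral, and its integrand is bounded until the line meets the rod. Our assumptions on $V$ give, for every $m$,

$$
|\nabla^kV(\mathbf r_i-\mathbf r_j)|\le C_m\,[\mathbf x_i-\mathbf x_j]^{-m}\|\omega_i\|^m\|\omega_j\|^m,\qquad k=0,1,2. \tag{2.3}
$$

We use the following comparison theorem [13]. Suppose that adding a line $\omega$ to any configuration multiplies its weight by at most $\zeta(\omega)$. Then the mean of any observable that increases when lines are added is at most its mean in the ideal gas of activity $\zeta(\omega)$. Since $V,U\ge0$, all our ensembles with $|s|\le2$ satisfy this with $\zeta=ze^{2|w|}$. Without a current we may take $\zeta=z$.

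Divide the box into cells $\mathsf c$ of about unit size. By the comparison, every moment of $N_{\mathsf c}=\sum_{\mathbf x_j\in \mathsf c}\|\omega_j\|^m$ is bounded. Define

$$
\psi_{ij}=[\mathbf x_i-\mathbf x_j]^{-3}\|\omega_i\|^m\|\omega_j\|^m ,
$$

where $i=j$ is allowed. For $f\ge0$ we have

$$
\sum_{i,j}f(\mathbf x_j)\psi_{ij}\le C\sum_{\mathsf c,\mathsf c'}\big(\sup_{\mathsf c}f\big)[\mathsf c-\mathsf c']^{-3}N_{\mathsf c}N_{\mathsf c'} .
$$

The Minkowski and Schwarz inequalities then give, in all these ensembles,

$$
\Big\langle\Big(\sum_{i,j}f(\mathbf x_j)\psi_{ij}\Big)^p\Big\rangle^{1/p}\le C_p\sum_{\mathsf c}\sup_{\mathsf c}f . \tag{2.4}
$$

The right side is bounded independently of $R$ when $f$ is the function

$$
h(\mathbf x)=[\mathbf x]^{-3}+R^{-1}\big[\,|\mathbf x|-R\,\big]^{-3}.
$$

We shall write

$$
X\simeq X'\qquad\text{if}\qquad |X-X'|\le C\sum_{i,j}h(\mathbf x_j)\psi_{ij} \tag{2.5}
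$$

in every configuration, for some $C$ and $m$. All moments of $X-X'$ are then bounded as $R\to\infty$.

The comparison also controls the effect of the rod. The lines touching it have total $d\omega$-measure at most $\pi\int(1+\max|\mathbf u|)^2P(d\mathbf u)\le C$. The bulk probability that there is no such line is therefore at least $e^{-Cz}$. Inserting the rod amounts to conditioning on this event. Hence, in a clean melt,

$$
\langle O\rangle\le C\langle O\rangle_{\rm b}\qquad\text{for every }O\ge0. \tag{2.6}
$$

### C. The Line Density

Let $\mathbf A_R$ equal $\mathbf A$ on the annulus $a\le|\mathbf x|\le R$ and vanish elsewhere. The density will enter through

$$
Q=\sum_j|\mathbf A_R(\mathbf x_j)|^2,\qquad \langle Q\rangle=\int_{a<|\mathbf x|<R}\frac{n(\mathbf x)\,d^2x}{4\pi^2|\mathbf x|^2}\equiv\frac{\bar n_R}{2\pi}\ln(R/a), \tag{2.7}
$$

where $n(\mathbf x)$ is the density in the midplane with the rod present. We now show, by a standard thermodynamic argument [14], that $Q$ is self-averaging in a clean melt.

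Let $\mathcal Z_\ell(z)$ be the bulk partition function for lines with midpoints in a square of side $\ell\le M/2$. Periodic images change its logarithm by at most $C$. Since $V\ge0$, the logarithm is subadditive, so the pressure $\mathcal P(z)=\lim\ell^{-2}\ln\mathcal Z_\ell$ exists. It is convex in $\ln z$. The bulk density

$$
n=z\,d\mathcal P/dz
$$

therefore exists at every fugacity except for at most countably many, where the density jumps. We call the other fugacities *regular*. The bounds $z-Cz^2\le \mathcal P\le z$ and convexity show that $n>0$.

Switch off the interaction between a square and the rest of the box. This can only increase the partition function. By Jensen's inequality and (2.3), it increases the logarithm by at most

$$
C\int_{\rm in}d^2x\int_{\rm out}d^2x'\,[\mathbf x-\mathbf x']^{-4}\le C\ell .
$$

The number $N_\ell$ of midpoints in the square thus satisfies, as $\ell\to\infty$,

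$$
\ln\langle e^{\lambda N_\ell}\rangle_{\rm b}\le\ell^2\{\mathcal P(ze^\lambda)-\mathcal P(z)+o(1)\}.
$$

At a regular fugacity, take $\lambda$ small and of either sign. It follows that $|N_\ell/\ell^2-n|>\epsilon$ has probability at most $e^{-c_\epsilon\ell^2}$ for large $\ell$, with $c_\epsilon>0$.

Now cover the disk of radius $R$ by squares of side $\ell=\ln R$. Let $\mathcal B_\epsilon$ be the event that some square has a density differing from $n$ by more than $\epsilon$. Using (2.6), we have

$$
{\rm Prob}(\mathcal B_\epsilon)\le CR^2e^{-c_\epsilon\ln^2R}. \tag{2.8}
$$

By (2.4), the region $|\mathbf x|<\ell^2$ contributes $O(\ln\ln R)$ to $\langle Q\rangle$. Outside it, $|\mathbf A|^2$ is constant across each square up to a factor $1+O(1/\ell)$. The event $\mathcal B_\epsilon$ contributes $o(\ln R)$, because $\langle Q^2\rangle\le C\ln^2R$. Since $\epsilon$ is arbitrary,

$$
\Big\langle\Big|Q-\frac n{2\pi}\ln R\Big|\Big\rangle=o(\ln R). \tag{2.9}
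$$

The same conclusion holds in any ensemble that obeys (2.4) and in which ${\rm Prob}(\mathcal B_\epsilon)\to0$ for each $\epsilon$.

## III. WINDING NUMBER AND LOCAL TILTS

### A. A Single Polymer

If $\max|\mathbf u|\le|\mathbf x|/2$, the line stays in a disk on which $\theta$ is single valued. Then $2\pi w=\theta(\mathbf x+\mathbf u_+)-\theta(\mathbf x+\mathbf u_-)$, and Taylor's theorem gives

$$
\Big|w-\mathbf A(\mathbf x)\cdot(\mathbf u_+-\mathbf u_-)-\tfrac12\partial_\alpha A_\beta(\mathbf x)\big(u_+^\alpha u_+^\beta-u_-^\alpha u_-^\beta\big)\Big|\le C\|\omega\|^5[\mathbf x]^{-3}. \tag{3.1}
$$

This holds for all other allowed lines as well. For them $[\mathbf x]\le2\|\omega\|$, and each term on the left is at most $C\|\omega\|^2$.

Let $K_{\alpha\beta}$ equal $\partial_\alpha A_\beta$ on the annulus and vanish elsewhere. For all $\mathbf x$ and $\mathbf d$,

$$
|\mathbf A_R(\mathbf x+\mathbf d)-\mathbf A_R(\mathbf x)-\mathbf d\cdot K(\mathbf x)|\le C\,h(\mathbf x)\,[\mathbf d]^4 . \tag{3.2}
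$$

There are three cases. If $|\mathbf x|\le2$ or $|\mathbf d|\ge|\mathbf x|/2$, the left side is at most $C[\mathbf d]$, and the first term of $h$ suffices. Otherwise, if $|\mathbf d|\ge\big||\mathbf x|-R\big|$, the left side is at most $C[\mathbf d]/R$, and the second term suffices. In the remaining case the segment crosses neither edge of the annulus, and Taylor's theorem applies.

We next separate one mode of the line from the others. Let $\phi(\tau)\not\equiv0$ be a smooth odd function, and put

$$
J=\int\dot\phi^2d\tau,\qquad \mathbf t=\frac1J\int\dot\phi\,d\mathbf u,\qquad \mathbf u(\tau)=\mathbf t\,\phi(\tau)+\tilde{\mathbf u}(\tau). \tag{3.3}
$$

Under $P$ the vector $\mathbf t$ has weight $e^{-Jt^2/2D}$. It is uncorrelated with $\tilde{\mathbf u}$, and hence independent of it. Integration by parts shows that $|\mathbf t|+\max|\tilde{\mathbf u}|\le C\max|\mathbf u|$. For $\phi=\tau$ we have $J=L$, and $\mathbf t=(\mathbf u_+-\mathbf u_-)/L$ is the overall tilt.

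We shall displace $\mathbf t$ along $\mathbf A_R(\mathbf x)$, leaving untouched any line that might hit the rod. Choose a smooth function $\eta$ that equals $1$ below $1/8$ and $0$ above $1/4$, and define

$$
\mathbf v(\omega)=\chi\,\mathbf A_R(\mathbf x),\qquad
\chi=\mathbb 1\{|\mathbf x|\ge3,\ \max|\tilde{\mathbf u}|\le|\mathbf x|/4\}\;\eta\Big(\frac{|\mathbf t|\max|\phi|}{|\mathbf x|}\Big). \tag{3.4}
$$

On the support of $\mathbf v$ we have $\max|\mathbf u|\le|\mathbf x|/2$, so the line is well clear of the rod and its images. Also, $\chi$ is identically one unless $[\mathbf x]\le C\|\omega\|$. Therefore

$$
|1-\chi|+|\partial_{\mathbf t}\chi|+|\partial_{\mathbf t}^2\chi|\le C\|\omega\|^3[\mathbf x]^{-3}. \tag{3.5}
$$

Every term below that contains one of these factors is consequently $\simeq0$.

### B. A Ward Identity for Many Polymers

Define the variation of an observable by

$$
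\delta O=D\sum_j\mathbf v_j\cdot\frac{\partial O}{\partial\mathbf t_j},\qquad \mathbf v_j=\mathbf v(\omega_j).
$$

Hold $N$ and all the $\mathbf x_j$ and $\tilde{\mathbf u}_j$ fixed, and integrate by parts in the ordinary variables $\mathbf t_j$. There are no boundary terms, because $\mathbf v_j$ has compact support inside the allowed region. We obtain

$$
\langle\delta O\rangle=\langle YO\rangle,\qquad
Y=\sum_j\Big(J\,\mathbf v_j\cdot\mathbf t_j-D\frac{\partial}{\partial\mathbf t_j}\cdot\mathbf v_j\Big)+\delta E+\delta E_U . \tag{3.6}
$$

We apply this only when $O$ and $\delta O$ are bounded by polynomials in $\sum_j\|\omega_j\|$, so all the integrals converge.

Two variations are needed. On the support of $\mathbf v$,

$$
\partial w/\partial\mathbf t=\phi(L/2)\{\mathbf A(\mathbf x+\mathbf u_+)+\mathbf A(\mathbf x+\mathbf u_-)\}.
$$

Since $|\mathbf A||\nabla\mathbf A|\le C|\mathbf x|^{-3}$, it follows that

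$$
\delta W\simeq2D\,\phi(L/2)\,Q . \tag{3.7}
$$

The interaction responds only to *differences* of tilts:

$$
\delta E=\frac D{2T}\sum_{i\ne j}(\mathbf v_j-\mathbf v_i)\cdot\int\phi\,\nabla V(\mathbf r_j-\mathbf r_i)\,d\tau . \tag{3.8}
$$

Apart from terms covered by (3.5), $\delta^2E$ is quadratic in $\mathbf A_R(\mathbf x_j)-\mathbf A_R(\mathbf x_i)$. By (3.2) and $|K|^2\le Ch$, the square of this difference is at most $Ch(\mathbf x_j)[\mathbf x_i-\mathbf x_j]^8$. Equation (2.3) then gives $\delta^2E\simeq0$, and so

$$
\delta Y\simeq DJ\,Q+\frac{D^2}T\sum_j\int\phi^2\,\big(\mathbf A_R(\mathbf x_j)\cdot\nabla\big)^2U(\mathbf r_j)\,d\tau . \tag{3.9}
$$

Finally, write $W^2=2YW-Y^2+(Y-W)^2$ and use (3.6) twice. The result is the exact relation

$$
\langle W^2\rangle=2\langle\delta W\rangle-\langle\delta Y\rangle+\langle(Y-W)^2\rangle . \tag{3.10}
$$

### C. Fluctuations of the Stress

We now specialize to $U=0$ and $\phi=\tau$. Then

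$$
\delta W\simeq\delta Y\simeq DLQ. \tag{3.11}
$$

The leading term of $W$ in (3.1) cancels the first term of $Y$. Inserting (3.2) into (3.8), we are left with

$$
Y-W\simeq G\equiv\sum_jK_{\alpha\beta}(\mathbf x_j)\,\sigma_j^{\alpha\beta}, \tag{3.12}
$$

$$
\sigma_j^{\alpha\beta}=-\tfrac12\big(u_{j+}^\alpha u_{j+}^\beta-u_{j-}^\alpha u_{j-}^\beta\big)+\frac D{2T}\sum_{i\ne j}(x_j-x_i)^\alpha\int\tau\,\partial_\beta V(\mathbf r_j-\mathbf r_i)\,d\tau .
$$

The tensor $\sigma_j$ plays the role of a stress carried by line $j$. It makes no reference to the rod, and it obeys $|\sigma_j|\le C\sum_i\psi_{ij}$. Taking absolute values in (3.12) gives only $G=O(\ln R)$.

To do better, note that each component of $\partial_\alpha A_\beta$ is a multiple of $r^{-2}\cos2\theta$ or $r^{-2}\sin2\theta$. It is thus homogeneous of degree $-2$, smooth on the unit circle, and of zero angular average. For such kernels the Calderón–Zygmund theorem [15] states that

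$$
\|K*f\|_{L^p(\mathbb R^2)}\le Cp\,\|f\|_{L^p(\mathbb R^2)},\qquad 2\le p<\infty,
$$

with $C$ independent of $p$ and of the truncation radii.

We transfer this bound to random fields by Calderón's argument [16]. Let $f(\mathbf y)$ be any translation invariant random field. Apply the theorem to its restriction to the disk $|\mathbf y|\le\Lambda+R$. The restriction does not affect $K*f$ on $|\mathbf y|\le\Lambda$, so averaging gives

$$
\pi\Lambda^2\,\big\langle|K*f(0)|^p\big\rangle\le(Cp)^p\,\pi(\Lambda+R)^2\,\big\langle|f(0)|^p\big\rangle .
$$

Letting $\Lambda\to\infty$, and noting that $K$ is even, we find

$$
\Big\langle\Big|\int K(\mathbf y)f(\mathbf y)\,d^2y\Big|^p\Big\rangle^{1/p}\le Cp\,\big\langle|f(0)|^p\big\rangle^{1/p}. \tag{3.13}
$$

No information about the correlations of $f$ has been used.

To apply (3.13), average the stress over a disk of fixed radius $\rho\ge1$, extending it periodically to the plane:

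$$
\sigma_\rho(\mathbf y)=\frac1{\pi\rho^2}\sum_{|\mathbf x_j-\mathbf y|\le\rho}\sigma_j,\qquad G_\rho=\int K_{\alpha\beta}\,\sigma_\rho^{\alpha\beta}\,d^2y . \tag{3.14}
$$

The disk average of $K$ differs from $K$ by at most $C_\rho h$. Hence $G\simeq G_\rho$, with a constant depending on $\rho$. In the bulk ensemble $\sigma_1(\mathbf y)$ is translation invariant, and (2.4) bounds its moments. Equations (3.13) and (2.6) give $\langle G_1^2\rangle\le C\langle G_1^2\rangle_{\rm b}\le C$. We conclude that

$$
\langle(Y-W)^2\rangle\le C \tag{3.15}
$$

in every clean melt.

## IV. WINDING STATISTICS OF A CLEAN MELT

### A. Variance and Distribution

Substituting (3.11) and (3.15) into (3.10), we obtain the sum rule

$$
\Big|\langle W^2\rangle-\frac{TL}{2\pi g}\,\bar n_R\ln(R/a)\Big|\le C. \tag{4.1}
$$

It holds at every fugacity, including points of phase coexistence. For the rest of this section we take $z$ to be regular. Then (2.9) gives $\bar n_R\to n$, and

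$$
\frac{\langle W^2\rangle}{\Gamma}\to1,\qquad \Gamma\equiv\frac{TL}{2\pi g}\,n\ln(R/a). \tag{4.2}
$$

The distribution follows from the same Ward identity. We use Stein's lemma [17]: for every continuous function $F$ with values in $[0,1]$, there is a continuously differentiable $f$ with $|f|\le\sqrt{\pi/2}$ and $|f'|\le2$ such that

$$
f'(\xi)-\xi f(\xi)=F(\xi)-\int F(y)\,e^{-y^2/2}\frac{dy}{\sqrt{2\pi}} .
$$

Put $\xi=W/\sqrt\Gamma$, and take $O=f(\xi)$ in (3.6). This gives

$$
\langle f'(\xi)-\xi f(\xi)\rangle=\Big\langle f'(\xi)\Big(1-\frac{\delta W}\Gamma\Big)\Big\rangle+\frac{\langle(Y-W)f(\xi)\rangle}{\sqrt\Gamma}. \tag{4.3}
$$

We now use (3.11), (3.15) and (2.9), and take the supremum over $F$. We arrive at our main result:

$$
\boxed{\;\sup_S\Big|{\rm Prob}\Big(\frac W{\sqrt\Gamma}\in S\Big)-\int_Se^{-y^2/2}\frac{dy}{\sqrt{2\pi}}\Big|\le2\Big\langle\Big|\frac{DLQ}\Gamma-1\Big|\Big\rangle+\frac C{\sqrt{\ln(R/a)}}\;\longrightarrow\;0,\;} \tag{4.4}
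$$

where $S$ runs over all Borel sets. For every thickness and every regular fugacity, the winding number is asymptotically Gaussian with variance $\Gamma$. The interactions enter only through the density.

### B. Several Rods

Suppose a fixed number of rods stand at points $\mathbf y_\mu$ with $|\mathbf y_\mu|\le R$. Let $W_\mu$ be defined by (2.2) relative to rod $\mu$, and consider $W=\sum_\mu c_\mu W_\mu$.

We replace $\mathbf A_R$ and $K$ by the corresponding linear combinations of their translates. We replace $h$ by the sum of its translates and $\chi$ by the product of its translates, and we include all the windings in $\|\omega\|$. The new cross terms in $\delta W$ are harmless, because

$$
[\mathbf x-\mathbf y_\mu]^{-1}[\mathbf x-\mathbf y_\nu]^{-2}\le[\mathbf x-\mathbf y_\mu]^{-3}+[\mathbf x-\mathbf y_\nu]^{-3}.
$$

Equation (3.13) applies to each translate of $K$. The constant in (2.6) depends only on the number of rods. In deriving (2.9) we remove a disk of radius $\ell^2$ around each rod, and find $Q=n\int|\mathbf A_R|^2d^2x+o(\ln R)$ in the mean.

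Thus every linear combination is asymptotically Gaussian, or else has variance $o(\ln R)$. The overlap of two vector potentials is

$$
\int\mathbf A_R(\mathbf x-\mathbf y_\mu)\cdot\mathbf A_R(\mathbf x-\mathbf y_\nu)\,d^2x=\frac1{2\pi}\ln\frac R{[\mathbf y_\mu-\mathbf y_\nu]}+O(1),
$$

where $\mathbf A_R$ again refers to a single rod. Distances smaller than twice the separation contribute only to the last term. Therefore

$$
\langle W_\mu W_\nu\rangle=\frac{TL}{2\pi g}\,n\,\ln\frac R{a+|\mathbf y_\mu-\mathbf y_\nu|}+o(\ln R), \tag{4.5}
$$

uniformly in the positions of the rods. The variables $W_\mu/\sqrt\Gamma$ have a joint Gaussian limit whenever this matrix, divided by $\Gamma$, converges.

### C. Response to a Finite Current

A fixed current produces windings of order $\Gamma$, far beyond the scale $\sqrt\Gamma$ resolved by (4.4). We must therefore study $\Psi(s)=\ln\langle e^{sW}\rangle$ directly. Let $|s|\le2$.

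Let $\Phi_s$ be the flow $d\mathbf t_j/ds=D\mathbf v_j$, which maps the allowed configurations onto themselves. By (3.6), $-Y$ is the logarithmic rate of change of the weight under this flow, including the Jacobian. Changing variables gives

$$
e^{\Psi(s)}=\langle e^X\rangle,\qquad X=sW\circ\Phi_s-\int_0^sY\circ\Phi_{s'}\,ds' .
$$

The flow fixes the midpoints, and hence $Q$. It changes each $\|\omega_j\|$ by a bounded amount, so it preserves the relation $\simeq$. Integrating (3.11) along the flow and using (3.12), we find

$$
X\simeq\tfrac12s^2DL\,Q-sG_\rho . \tag{4.6}
$$

Jensen's inequality, with $\rho=1$, immediately gives

$$
\Psi(s)\ge\langle X\rangle=\tfrac12s^2\Gamma+o(\ln R). \tag{4.7}
$$

For the opposite bound, introduce the average

$$
\langle O\rangle_*=e^{-\Psi}\langle Oe^X\rangle=\langle O\circ\Phi_{-s}\rangle_s .
$$

It also obeys (2.4). For any observable $\Xi$, Jensen's inequality applied to $\langle e^\Xi\rangle=e^\Psi\langle e^{\Xi-X}\rangle_*$ gives

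$$
\Psi(s)\le\ln\langle e^\Xi\rangle+\langle X-\Xi\rangle_* . \tag{4.8}
$$

The choice $\Xi=0$ shows that $\Psi(s)\le C\ln R$, while $\langle W\rangle=0$ implies $\Psi\ge0$.

Now let $|s|\le1$. By the Schwarz inequality and (2.8), the probability of $\mathcal B_\epsilon$ in the presence of the current is at most $e^{\Psi(2s)/2}\,{\rm Prob}(\mathcal B_\epsilon)^{1/2}$, which tends to zero. Thus (2.9) persists, and

$$
DL\langle Q\rangle_*=DL\langle Q\rangle_s=\Gamma+o(\ln R). \tag{4.9}
$$

It remains to control the stress. After applying $\Phi_{-s}$, the quantity $|\sigma_\rho(\mathbf y)|$ is at most

$$
\bar\sigma=\frac C{\pi\rho^2}\sum_{|\mathbf x_j-\mathbf y|\le\rho}\ \sum_i\psi_{ij},
$$

which increases when lines are added. In the comparison gas of section II B its mean is at most a constant $\kappa/2$, independent of $\rho$ and $\mathbf y$. Its variance there is at most $C/\rho^2$, because only terms sharing a line contribute. Chebyshev's and Schwarz's inequalities then bound the mean of $\bar\sigma\,\mathbb 1\{\bar\sigma>\kappa\}$ by $C/\rho$. The comparison theorem carries this bound over to the melt.

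Let $G'$ be $G_\rho$ with $\sigma_\rho$ set to zero wherever $|\sigma_\rho|>\kappa$. We have just shown that

$$
\langle|G_\rho-G'|\rangle_*\le\frac C\rho\int|K|\,d^2y\le\frac C\rho\ln R. \tag{4.10}
$$

The truncated field is bounded and translation invariant in the bulk. Hence (3.13) gives $\langle|G'|^p\rangle_{\rm b}\le(C\kappa p)^p$. Summing the exponential series and using (2.6), we obtain $\langle e^{|sG'|}\rangle\le C$ for $|s|\le s_0$. Here $s_0\in(0,1]$ is independent of both $R$ and $\rho$.

Take $\Xi=-sG'$ in (4.8). With (4.6), (4.9) and (4.10), this gives

$$
\Psi(s)\le\tfrac12s^2\Gamma+o(\ln R)+\frac C\rho\ln R+C_\rho .
$$

We let $R\to\infty$ and then $\rho\to\infty$. Together with (4.7), this shows that $\Psi(s)/\Gamma\to s^2/2$. Since $\Psi$ is convex, its derivative converges as well. The induced winding number is therefore

$$
\lim_{R\to\infty}\frac{\langle W\rangle_s}{\ln(R/a)}=\frac{nL\phi_0}{2\pi gc}\,I,\qquad |I|<I_0\equiv\frac{s_0cT}{\phi_0}. \tag{4.11}
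$$

At leading order in $\ln R$, the response has no nonlinear corrections in this range of currents.

The tails of the equilibrium distribution follow. For $0<\lambda<s_0$,

$$
{\rm Prob}(W\ge\lambda\Gamma)=\exp\{-\tfrac12\lambda^2\Gamma\,(1+o(1))\}. \tag{4.12}
$$

The upper bound is Chebyshev's inequality with $s=\lambda$. For the lower bound, the limit of $\Psi$ implies that $W/\Gamma\to s$ in probability in the ensemble $\langle\cdot\rangle_s$. One takes $s$ slightly above $\lambda$ and removes the factor $e^{sW-\Psi}$.

## V. WINDING STATISTICS WITH COLUMNAR DEFECTS

### A. A Bound Valid in Every Phase

Columns resist even a uniform tilt, so (3.15) no longer applies. Equations (3.7), (3.9) and (3.10), however, hold for any fixed $U$ and any profile $\phi$.

Let $k_U>0$ be an upper bound on the eigenvalues of $\partial_\alpha\partial_\beta U$, and define a pinning length $\ell_p=\sqrt{g/k_U}$. Dropping the last term of (3.10), which is nonnegative, we have

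$$
\langle W^2\rangle\ge D\Big\{4\phi(L/2)-\int\big(\dot\phi^2+\phi^2/\ell_p^2\big)\,d\tau\Big\}\langle Q\rangle-C. \tag{5.1}
$$

The optimal profile is $\phi=\ell_p\sinh(\tau/\ell_p)/\cosh(L/2\ell_p)$, for which the integral equals $2\phi(L/2)$. Thus

$$
\langle W^2\rangle\ge\frac{T\ell_p}{\pi g}\tanh\Big(\frac L{2\ell_p}\Big)\,\bar n_R\ln(R/a)-C . \tag{5.2}
$$

The density $\bar n_R$ stays bounded away from zero. To see this, let

$$
b=\frac LT\int V\,d^2r .
$$

The mean interaction energy of an inserted line, in units of $T$, is at most $zb$. Jensen's inequality therefore bounds $n(\mathbf x)$ below by $z\exp(-zb-L\sup U/T)$ times the probability that a free line through $\mathbf x$ misses the rod.

The variance thus grows at least logarithmically for every density, interaction strength and arrangement of columns. This includes the Bose glass [18]. For $L\gg\ell_p$ the bound equals the clean result for two surface layers, each of depth $\ell_p$, so it is compatible with a vanishing superfluid density in the bulk.

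### B. Weakly Interacting Lines

The asymptotic distribution with columns can be found when

$$
e\,z\,b<1 . \tag{5.3}
$$

Let $U$ be a translation invariant, ergodic random potential obeying fixed bounds as in section II A. We take $M\to\infty$ before $R\to\infty$. Averages are thermal averages in one sample.

Under (5.3) the Mayer series converges for any complex activity of modulus at most $z$. Its coefficients, the sums $\varphi_k$ over connected graphs, obey the tree bound [19]

$$
|\varphi_k(\omega_1,\dots,\omega_k)|\le\sum_{\rm trees}\ \prod_{(ij)\in{\rm tree}}E_{ij}.
$$

Let $d\mu=z\,e^{-\int U d\tau/T}d\omega$, and let $W_k$ be the sum (2.2) for a cluster of $k$ lines. Reflection of $\tau$ reverses $W_k$, so for real $\nu$

$$
\ln\langle e^{i\nu W}\rangle=\sum_{k\ge1}\frac1{k!}\int'\prod_{j=1}^kd\mu_j\;\varphi_k\,(\cos\nu W_k-1). \tag{5.4}
$$

Measure the size of a cluster by $\Theta=\sum_j(\|\omega_j\|+|\mathbf x_j-\mathbf x_1|)$. We claim that, with $\mathbf x_1$ held fixed,

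$$
\sum_k\frac1{k!}\int_{\mathbf x_1\ \rm fixed}\prod_jd\mu_j\;|\varphi_k|\,\Theta^m\le C_m . \tag{5.5}
$$

Indeed, $\int E_{ij}\,d^2x_j=b$ whatever the shapes of the two lines. Integrating out the leaves of a tree one by one therefore gives at most a factor $zb$ for each edge. On a given tree, $\Theta^m$ is at most a power of $k$ times a sum of terms $\|\omega_j\|^m$ and $|\mathbf x_i-\mathbf x_j|^m$, each attached to one vertex or one edge. By (2.3), such a term replaces at most one factor $b$ by a polynomial in $\max|\mathbf u|$ for the adjoining lines. This costs a constant independent of $k$. There are $k^{k-2}$ trees, so the $k$th term of (5.5) is at most a polynomial in $k$ times $(ezb)^k$. This proves the claim, and justifies taking $M\to\infty$ term by term.

Let $\boldsymbol\Delta=\sum_j(\mathbf u_{j+}-\mathbf u_{j-})$ be the total displacement of a cluster. Equations (3.1) and (3.2) give

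$$
|W_k-\mathbf A_R(\mathbf x_1)\cdot\boldsymbol\Delta|\le C\Theta^m\big(h(\mathbf x_1)+[\mathbf x_1]^{-2}\big).
$$

Consequently both $W_k^4$ and $|W_k^2-(\mathbf A_R(\mathbf x_1)\cdot\boldsymbol\Delta)^2|$ are at most $C\Theta^mh(\mathbf x_1)$. Using $|\cos y-1+y^2/2|\le y^4/24$ in (5.4), we obtain

$$
\Big|\ln\langle e^{i\nu W}\rangle+\tfrac12\nu^2\langle W^2\rangle\Big|\le C\nu^4 \tag{5.6}
$$

for every sample and every $R$.

A cluster can touch the rod only if $\Theta\ge|\mathbf x_1|$. Removing the prime therefore changes the integral of $\varphi_k(\mathbf A_R\cdot\boldsymbol\Delta)^2$, summed over $k$, by a bounded amount. The variance becomes

$$
\langle W^2\rangle=\int A_R^\alpha A_R^\beta\,\Pi_{\alpha\beta}\,d^2x+O(1),\qquad
\Pi_{\alpha\beta}(\mathbf x_1)=\sum_k\frac1{k!}\int_{\mathbf x_1\ \rm fixed}\prod_jd\mu_j\;\varphi_k\,\Delta^\alpha\Delta^\beta . \tag{5.7}
$$

The field $\Pi$ is bounded, translation invariant and ergodic. By the ergodic theorem, $\Pi(\Lambda\mathbf x)$ converges weakly, as $\Lambda\to\infty$, to its disorder average $\overline\Pi$ in almost every sample. The contribution to (5.7) of an annulus $\Lambda<|\mathbf x|<2\Lambda$ thus tends to $({\rm tr}\,\overline\Pi/4\pi)\ln2$.

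The same expansion applies to a box without a rod, where clusters reaching the boundary contribute $O(M)$. It gives

$$
\lim_{M\to\infty}\frac1{M^2}\Big\langle\Big|\sum_j\{\mathbf r_j(L/2)-\mathbf r_j(-L/2)\}\Big|^2\Big\rangle={\rm tr}\,\overline\Pi\equiv\frac{2TL}g\,n_s^{\rm free}. \tag{5.8}
$$

This is the Pollock–Ceperley definition of the superfluid density, applied to lines with free ends. Summing over annuli, we find that in almost every sample

$$
\lim_{R\to\infty}\frac{\langle W^2\rangle}{\ln(R/a)}=\frac{TL}{2\pi g}\,n_s^{\rm free}. \tag{5.9}
$$

Equation (5.2) shows that $n_s^{\rm free}>0$. Setting $\nu=\lambda/\langle W^2\rangle^{1/2}$ in (5.6) then shows that $W/\langle W^2\rangle^{1/2}$ tends to a standard Gaussian variable. Under (5.3), the Nelson–Stern formula is thus exact sample by sample, provided $n_s$ is evaluated with free ends, and it determines the whole limiting distribution. With columns and stronger interactions we have proved only the bound (5.2).

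The boundary conditions are essential to these results. A displacement that is periodic in $\tau$ cannot change the winding number, so the Ward identity gives no corresponding information for bosons. This explains how (4.2) can hold when the boson superfluid density vanishes.

Harmonic elasticity suggests how wide a sample must be for the free ends to matter, although we offer this only as an estimate. In a crystal with shear and tilt moduli $c_{66}$ and $c_{44}$, a twist of the surface at distance $r$ from the rod penetrates to a depth of order $r\sqrt{c_{44}/c_{66}}$. The whole thickness takes part once $r$ exceeds $L\sqrt{c_{66}/c_{44}}$. Beyond this distance a crystal should wind around the rod as freely as a liquid of the same density.

## REFERENCES

1. S. F. Edwards, Proc. Phys. Soc. **91**, 513 (1967); S. Prager and H. L. Frisch, J. Chem. Phys. **46**, 1475 (1967).
2. B. Drossel and M. Kardar, Phys. Rev. E **53**, 5861 (1996); A. Grosberg and H. Frisch, J. Phys. A **36**, 8955 (2003).
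3. É. Brunet, Phys. Rev. E **68**, 041101 (2003); Y. Gu and T. Komorowski, SIAM J. Math. Anal. **55**, 3262 (2023).
4. E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).
5. D. R. Nelson and A. Stern, in *Complex Behaviour of Glassy Systems* (Springer, Berlin, 1997); cond-mat/9701001.
6. U. C. Täuber and D. R. Nelson, Phys. Rep. **289**, 157 (1997).
7. P. Benetatos and M. C. Marchetti, Phys. Rev. B **59**, 6499 (1999).
8. T. Hwa, P. Le Doussal, D. R. Nelson and V. M. Vinokur, Phys. Rev. Lett. **71**, 3545 (1993).
9. F. Camia, Y. Le Jan and T. R. Reddy, arXiv:2002.00347.
10. T. Bodineau, B. Derrida and J. L. Lebowitz, J. Stat. Phys. **131**, 821 (2008); C. Qi, arXiv:2611.09526.
11. N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
12. G. Lambert, M. Ledoux and C. Webb, Ann. Probab. **47**, 2619 (2019).
13. H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).
14. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).
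15. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. II.
16. A. P. Calderón, Proc. Natl. Acad. Sci. USA **59**, 349 (1968).
17. I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge University Press, 2012), Chap. 3.
18. D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993).
19. O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967); D. Ueltschi, Moscow Math. J. **4**, 511 (2004).
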